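# The universal coefficient theorem from a triangular matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the general Universal Coefficient Theorem of Caputi and Lupini by one computation with $2\times2$ matrices, which gives exactness, splitting and naturality together. The proof uses no long exact sequence, no snake lemma and no diagram chase. We also give a short direct proof of their higher order Milnor formula for countable coefficients, and show that this formula fails for general coefficients with the Steenrod property.

## 1. Introduction

The main theorem of Caputi and Lupini [CL, Theorem 2.1] is the following. Let $A$ be a complex of countable free abelian groups, and let $X$ be an object of a countably complete abelian category. Then there is a natural short exact sequence

$$0\to \operatorname{Ext}(H^{n+1}A,X)\to H_n(\operatorname{Hom}(A,X))\to \operatorname{Hom}(H^nA,X)\to 0,$$

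and it splits.

### Known proofs

For abelian groups the theorem goes back to Eilenberg and Mac Lane [EM]. The shortest arguments I know are of three kinds.

1. **The long exact sequence** ([W, Theorem 3.6.5], [Ha, §3.1], and [D, §VI.4] for additive functors). One dualizes a short exact sequence of complexes, forms its long exact sequence, identifies the connecting morphism, and extracts short exact sequences. Naturality comes from that of the connecting morphism, and the splitting is a further step. This is the proof invoked in [CL]. There it rests on the snake lemma in an abstract abelian category.

2. **A direct diagram chase** ([M, §III.4]). This uses exactness properties of $\operatorname{Hom}(-,X)$ and a chase through a diagram with exact rows and columns.

3. **Decomposition.** A free complex is a direct sum of two-term complexes ([D, §II.4]; compare [He]). This quickly gives an isomorphism $H_n\cong\operatorname{Hom}\oplus\operatorname{Ext}$. The isomorphism depends on choices and is not natural, so by itself it proves only part of the theorem.

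Martsinkovsky [Ma] treats arbitrary complexes of modules, using more machinery.

### What is new

The proof below starts from the classical splitting in (3). Chain maps do not preserve this splitting, but they are *triangular* with respect to it, and triangularity is exactly the naturality that the theorem asserts.

Proofs (1) and (2) also choose this splitting. Here it is the only construction, and all their other steps are dropped. As a result, the proof uses no exactness axiom of the target category. It works in any additive category with kernels and cokernels, including those where the snake lemma fails.

I claim no novelty for the splitting or the resulting non-natural isomorphism. The contribution is to obtain the full theorem from it alone. For so classical a theorem, I cannot exclude that this observation is folklore in the case of modules.

The complete proof is in Section 2, and Section 3 records immediate consequences. Sections 4 and 5 concern the first two applications in [CL]:

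- For countable coefficients, the recursive formula for phantom subgroups follows from one short induction (Theorem 3). The existing treatment uses the Milnor sequence, $\lim^1$, and the derived towers of [CaL].
- For the larger class of coefficients allowed in [CL, Theorem 7.5], the formula is false (Proposition 5).

No result of [CL] or [CaL] is used. The solenoid application in [CL, §8] is not treated here.

## 2. The Universal Coefficient Theorem

### Definitions

Let $\mathcal P$ be the category of countable free abelian groups. We use one fact about it: a subgroup $S$ of a countable free abelian group is free. Indeed, for each $k$ choose, if possible, an element of $S$ whose last nonzero coordinate is the $k$-th and is least positive. By division with remainder, these elements form a basis.

Let $\mathcal M$ be an additive category with kernels and cokernels. The homology of a complex in $\mathcal M$ is the cokernel of the incoming differential, regarded as a map into the kernel of the outgoing one.

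Let $F:\mathcal P^{\mathrm{op}}\to\mathcal M$ be an additive functor, and write $f^*=F(f)$. The setting of [CL] is the case where $\mathcal M$ is countably complete abelian and $F=\operatorname{Hom}(-,X)$, that is, $F(\mathbb Z^{(I)})=X^I$.

For a countable abelian group $H$, take a resolution $0\to B\xrightarrow{j}Z\to H\to0$ with $B,Z\in\mathcal P$, and put

$$\operatorname{Hom}(H,F)=\ker j^*,\qquad \operatorname{Ext}(H,F)=\operatorname{coker}j^*.$$

These are the derived functors $R^0F$ and $R^1F$. For $F=\operatorname{Hom}(-,X)$ they are therefore the objects $\operatorname{Hom}(H,X)$ and $\operatorname{Ext}(H,X)$ of [CL].

We recall why they are well defined. A homomorphism $H\to H'$ lifts to $u:Z\to Z'$, which restricts to $v:B\to B'$. Then $u^*$ induces the map on kernels and $v^*$ the map on cokernels. Two lifts $(u,v)$ differ by $(j'h,hj)$ for some $h:Z\to B'$. Since $h^*j'^*$ vanishes on $\ker j'^*$ and $j^*h^*$ vanishes in $\operatorname{coker}j^*$, the induced maps do not depend on the lift. This gives functoriality and independence of the resolution.

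**Theorem 1.** *Let $(A^n,d)_{n\in\mathbb Z}$ be a complex in $\mathcal P$, with $d$ of degree $+1$, and put $(FA)_n=F(A^n)$. There are split short exact sequences*

$$0\to \operatorname{Ext}(H^{n+1}A,F)\xrightarrow{\ \iota\ } H_n(FA)\xrightarrow{\ \pi\ }\operatorname{Hom}(H^nA,F)\to0$$

*in which $\iota$ and $\pi$ are natural in $A$ and in $F$.*

**Proof.** Let $j_n:B^n\to Z^n$ be the inclusion of the coboundaries in the cocycles. It is a free resolution of $H^nA$. Since $B^{n+1}$ is free, we may choose a section of $d:A^n\to B^{n+1}$ and write
$$A^n=Z^n\oplus B^{n+1}.$$
The second coordinate of $a\in A^n$ is then $da$.

Let $f:A\to A'$ be a chain map, with sections for $A'$ chosen arbitrarily. Write $f_Z,f_B$ for its restrictions to cocycles and coboundaries. Since $df=fd$, we have

$$d=\begin{pmatrix}0&j\\0&0\end{pmatrix},\qquad f=\begin{pmatrix}f_Z&t\\0&f_B\end{pmatrix}$$

for some $t$. A contravariant additive functor preserves finite direct sums and transposes matrices. Thus $(FA)_n=FZ^n\oplus FB^{n+1}$, and

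$$d^*=\begin{pmatrix}0&0\\ j^*&0\end{pmatrix},\qquad f^*=\begin{pmatrix}f_Z^*&0\\ t^*&f_B^*\end{pmatrix}.$$

By the first matrix, the cycles in degree $n$ are $\ker j_n^*\oplus FB^{n+1}$. The only nonzero entry of the incoming differential is $j_{n+1}^*$, which maps to the second summand. Hence

$$H_n(FA)=\ker j_n^*\oplus\operatorname{coker}j_{n+1}^*=\operatorname{Hom}(H^nA,F)\oplus\operatorname{Ext}(H^{n+1}A,F).$$

Let $\iota$ be the inclusion of the second summand and $\pi$ the projection onto the first. They form a split exact sequence.

By the second matrix,

$$H_n(f^*)=\begin{pmatrix}\operatorname{Hom}(H^nf,F)&0\\ \tau&\operatorname{Ext}(H^{n+1}f,F)\end{pmatrix},\tag{1}$$

where $\tau$ is induced by $t^*$. The first row and the second column of (1) read

$$\pi\circ H_n(f^*)=\operatorname{Hom}(H^nf,F)\circ\pi',\qquad H_n(f^*)\circ\iota'=\iota\circ\operatorname{Ext}(H^{n+1}f,F).$$

This is naturality in $A$. Taking $f=\mathrm{id}_A$, with two different choices of sections, shows that $\iota$ and $\pi$ do not depend on the choices.

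Finally, a natural transformation $F\to F'$ acts diagonally on $FZ^n\oplus FB^{n+1}$. This gives naturality in $F$. ∎

The map $\pi$ is induced by the inclusion $Z^n\to A^n$, and $\iota$ by $d:A^n\to B^{n+1}$, so they are the usual maps. Taking $F=\operatorname{Hom}(-,X)$ gives [CL, Theorem 2.1] in full. No boundedness of $A$ and no exactness of products in $\mathcal M$ is assumed.

## 3. Immediate consequences

**Quasi-isomorphisms** ([CL, Corollary 2.2]). If $f$ is a quasi-isomorphism, then (1) is triangular with invertible diagonal, so it is invertible. The five lemma is not needed.

**Connecting morphisms** (compare [CL, Remark 2.3]). Let $\mathcal M$ be abelian, and let $0\to A'\to A\to A''\to0$ be an exact sequence of complexes in $\mathcal P$. Split it degreewise, and let $h:A''^n\to A'^{n+1}$ be the off-diagonal entry of the differential. The two connecting morphisms are induced by $h$ and $h^*$. Since $(-1)^nh$ commutes with the differentials, naturality shows that the sequences of Theorem 1 commute, up to sign, with connecting morphisms.

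**Spaces** ([CL, Theorems 3.1, 3.2, 7.1, 7.3]). In [CL], the Steenrod homology of a compact metrizable space $K$ and the cohomology of a homotopy polyhedron $Y$ are defined by applying $\operatorname{Hom}(-,G)$ to complexes in $\mathcal P$. These complexes compute $H^\bullet(K)$ and $H_\bullet(Y)$ respectively. Theorem 1, with the indices negated in the second case, gives the natural split exact sequences

$$0\to\operatorname{Ext}(H^{n+1}K,G)\to H_n(K;G)\to\operatorname{Hom}(H^nK,G)\to0,$$
$$0\to\operatorname{Ext}(H_{n-1}Y,G)\to H^n(Y;G)\to\operatorname{Hom}(H_nY,G)\to0.$$

In particular, they hold in the abelian category of groups with a Polish cover [L1].

## 4. The higher order Milnor formula

### Phantom subgroups

We recall Solecki's construction ([S, §2]; see also [L2, §4] and [L1, §4.3]). Let $E$ be an abelian Polish group. Let $N\le E$ be a subgroup with its own Polish group topology, for which the inclusion is continuous. One defines Polish groups $S_\alpha(N)\supseteq N$ for $\alpha<\omega_1$ as follows, writing $\operatorname{cl}_\alpha$ for closure in $S_\alpha(N)$.

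- $S_0(N)$ is the closure of $N$ in $E$, with the subspace topology.
- With $V$ ranging over the zero neighbourhoods of $N$,
$$S_{\alpha+1}(N)=\bigcap_V\,(N+\operatorname{cl}_\alpha V).\tag{2}$$
The sets $S_{\alpha+1}(N)\cap\operatorname{cl}_\alpha V$ form a basis of zero neighbourhoods.
- At a limit $\lambda$, $S_\lambda(N)=\bigcap_{\beta<\lambda}S_\beta(N)$, with the inverse limit topology.

All inclusions in this chain are continuous. The *phantom subgroups* are $\operatorname{Ph}^\alpha(E/N)=S_\alpha(N)/N$. We also put $\operatorname{Ph}^{-1}(E/N)=E/N$.

For $H^n(Y;G)$ with $G$ Polish, $E$ is the group of cocycles. The subgroup $N$ consists of the coboundaries, with the quotient topology from the $(n-1)$-cochains. By induction on $\alpha$, continuous cochain maps induce continuous maps on each $S_\alpha$. Thus chain homotopy equivalences preserve phantom subgroups, and we may use cellular cochains.

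The chain $S_\alpha(N)$ is unchanged if $E$ is replaced by a closed subgroup containing $N$. The splitting in the proof of Theorem 1 writes $E$ as a topological product
$$\operatorname{Hom}(H_nY,G)\times\operatorname{Hom}(B_{n-1},G),$$
where $B_{n-1}$ is the group of integral boundaries, and $N$ lies in the second factor. So for every abelian Polish group $G$ and every $0\le\alpha<\omega_1$,

$$\operatorname{Ph}^\alpha H^n(Y;G)\cong\operatorname{Ph}^\alpha\operatorname{Ext}(H_{n-1}Y,G).$$

### The recursion

The key point is that the chain of an open subgroup is obtained by taking closures.

**Lemma 2.** *If $M$ is an open subgroup of $N$, then for every $\alpha<\omega_1$ we have $S_\alpha(M)=\operatorname{cl}_\alpha M$, with the subspace topology from $S_\alpha(N)$.*

**Proof.** The case $\alpha=0$ is clear. Assume the claim for $\alpha$. Let $V$ range over the zero neighbourhoods of $M$, which also form a basis at zero for $N$. By the hypothesis, each $V$ has the same closure in $S_\alpha(M)$ as in $S_\alpha(N)$. Hence
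$$S_{\alpha+1}(M)=\bigcap_V(M+\operatorname{cl}_\alpha V)\subseteq S_{\alpha+1}(N),$$
and its topology is the subspace topology.

In an abelian topological group, the closure of $M$ is the intersection of the sets $M+W$ over a basis of zero neighbourhoods $W$. Since $M\subseteq S_{\alpha+1}(N)$, this gives

$$\operatorname{cl}_{\alpha+1}M=\bigcap_V\bigl(M+(S_{\alpha+1}(N)\cap\operatorname{cl}_\alpha V)\bigr)=S_{\alpha+1}(N)\cap\bigcap_V(M+\operatorname{cl}_\alpha V)=S_{\alpha+1}(M).$$

At a limit $\lambda$, the traces of open subsets of the groups $S_\beta(N)$, for $\beta<\lambda$, form a base of $S_\lambda(N)$. Therefore $\operatorname{cl}_\lambda M=\bigcap_{\beta<\lambda}\operatorname{cl}_\beta M=S_\lambda(M)$, and the topologies agree. ∎

**Theorem 3.** *Let a CW complex $Y$ be the union of an increasing sequence of finite subcomplexes $Y_m$. Let $G$ be a countable discrete abelian group. For all $n$ and all $0\le\alpha<\omega_1$,*

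$$\operatorname{Ph}^\alpha H^n(Y;G)=\bigcap_{-1\le\beta<\alpha}\ \bigcap_m\ \operatorname{im}\bigl(\operatorname{Ph}^\beta H^n(Y,Y_m;G)\to H^n(Y;G)\bigr).\tag{3}$$

This is the recursion of [CL, Theorem 7.5], indexed as in the definition of phantom maps in [CL, §5.2].

**Proof.** Write $H^n(Y;G)=E/N$ and $H^n(Y,Y_m;G)=E_m/N_m$, as cocycles modulo coboundaries. Since $G$ is discrete, the groups of cochains vanishing on $Y_m$ form a basis of open subgroups in each degree. So the $E_m$ form a basis of open, hence closed, subgroups of $E$. Likewise the $N_m$ form a basis of open subgroups of $N$. By the definition of $S_0$, and by (2) and Lemma 2,

$$S_0(N)=\bigcap_m(N+E_m),\qquad S_{\beta+1}(N)=\bigcap_m\bigl(N+S_\beta(N_m)\bigr)\quad(\beta\ge0).$$

Dividing by $N$ shows that the inner intersection in (3) is $\operatorname{Ph}^{\beta+1}H^n(Y;G)$ for every $\beta\ge-1$. Now intersect over $\beta<\alpha$. ∎

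Higher order phantom maps were introduced in [HS]; we use the definition in [CL, §5.2]. Every map has order at least $-1$. A map $f:Y\to P$ has *order at least $\alpha$* if, for every nonempty compact $C\subseteq Y$ and every $-1\le\beta<\alpha$, it factors up to homotopy through a map $Y/C\to P$ of order at least $\beta$.

**Corollary 4.** *Let $Y$ and $G$ be as in Theorem 3, and let $n\ge1$. Under the natural bijection $[Y,K(G,n)]\cong H^n(Y;G)$ of [Ha, §4.3], the maps of order at least $\alpha$ correspond to $\operatorname{Ph}^\alpha H^n(Y;G)$.*

**Proof.** Precomposition with a continuous map $u$ preserves the property of having order at least $\alpha$. This follows by induction, because $u$ induces a map from the quotient by $C$ to the quotient by $u(C)$. Every compact subset of $Y$ lies in some $Y_m$, so it suffices to test the nonempty sets $C=Y_m$.

The countable CW complex $Y/Y_m$ has the same cellular $n$-cocycles and $n$-coboundaries as the pair $(Y,Y_m)$. The defining recursion is therefore (3). Induct on $\alpha$, for all $Y$ simultaneously. ∎

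## 5. The formula fails for general Steenrod coefficients

An abelian Polish group $G$ has the *Steenrod property* if $kG$ is closed for every $k\ge1$. In [CL, Theorem 7.5] the recursion is stated for all such $G$. For $\alpha=1$ it asserts

$$\operatorname{Ph}^1H^n(Y;G)=\bigcap_m\operatorname{im}\bigl(\operatorname{Ph}^0H^n(Y,Y_m;G)\to H^n(Y;G)\bigr).$$

The next example contradicts this. It does not affect the Universal Coefficient Theorem.

**Proposition 5.** *There are a locally finite countable polyhedron $Y$, a finite subpolyhedron $Y_0$, and an abelian Polish group $G$ with the Steenrod property, such that*
$$\operatorname{Ph}^0H^2(Y,Y_0;G)=0\qquad\text{and}\qquad\operatorname{Ph}^1H^2(Y;G)\ne0.$$

**Proof.** *The group.* Let $L$ be free abelian on $e_0,e_1,\dots$, and let $R$ be the kernel of the map $L\to\mathbb Z[1/2]$, $e_k\mapsto2^{-k}$. Put
$$G=\{u\in L^\omega: u(i)\in R\text{ for all but finitely many }i\}.$$
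Declare $R^\omega$, with the product of the discrete topologies, to be an open subgroup. It has countable index, so $G$ is Polish. The subgroups
$$U_q=\{u\in R^\omega:u(i)=0\text{ for }i<q\}$$
form a basis at zero.

The group $G$ is torsion-free. Since $L/R$ is torsion-free, $kG\cap R^\omega=(kR)^\omega$, which is closed. A subgroup whose intersection with an open subgroup is closed is itself closed. So $G$ has the Steenrod property.

*The space.* Let $Y$ be the mapping telescope of a sequence of degree two covering maps between circles $a_0,a_1,\dots$, and let $Y_0=a_0$. The $2$-cells have boundaries $a_k-2a_{k+1}$. Define
$$D:G^\omega\to G^\omega,\qquad (Dg)_k=g_k-2g_{k+1}.$$
Then $H^2(Y;G)=G^\omega/N$ and $H^2(Y,Y_0;G)=G^\omega/N_0$, where $N=D(G^\omega)$ and $N_0=D\{g:g_0=0\}$.

*The relative group.* We have $\sum_{k<r}2^k(Dg)_k=g_0-2^rg_r$. Since $G$ is torsion-free, it follows that
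$$N_0=\Bigl\{x:\ \sum_{k<r}2^kx_k\in2^rG\text{ for all }r\Bigr\}.$$
For the inclusion $\supseteq$, define $g_r$ by $2^rg_r=-\sum_{k<r}2^kx_k$. Thus $N_0$ is closed, and $\operatorname{Ph}^0H^2(Y,Y_0;G)=0$.

*The absolute group.* Let $x_k\in R^\omega$ be the constant sequence with value $e_k-2e_{k+1}$, and let $x=(x_k)\in G^\omega$.

The formula for $D$ defines an injective map on $(L^\omega)^\omega$, because $\bigcap_r2^rL^\omega=0$. The unique solution there of $Dg=x$ is $g_k=(e_k,e_k,\dots)$. These sequences are not in $G$, so $x\notin N$.

Let $V$ be a zero neighbourhood of $N$. It contains $D(U_q^\omega)$ for some $q$. Define $g'\in G^\omega$ by
$$g'_k=(e_k,\dots,e_k,0,0,\dots),$$
with $q$ nonzero entries. Then $x-Dg'\in U_q^\omega$.

Every finitely supported $y\in U_q^\omega$ equals $Dh$, where $h_k=\sum_{r\ge k}2^{r-k}y_r\in U_q$. So $D(U_q^\omega)$ is dense in $U_q^\omega$, and $x\in N+\operatorname{cl}_0V$. Since $V$ was arbitrary, (2) gives $x\in S_1(N)\setminus N$. ∎
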